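\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\modd}{\operatorname{mod}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The upper bound in the duality of moduli]{A short proof of the upper bound in the duality of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lohvansuu's sharp upper bound for the product of the moduli of $k$- and $(n-k)$-dimensional slices of an $n$-cube. The admissible function comes from the Hahn--Banach theorem, and neither extremal functions nor exceptional families are needed.
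\end{abstract}
\maketitle

\section{Introduction and the main result}

A quadrilateral in the plane carries two families of paths, one for each pair of opposite sides. Their moduli satisfy
\begin{equation}\label{eq:plane}
(\modd_p\Gamma_1)^{1/p}(\modd_q\Gamma_2)^{1/q}=1,
\end{equation}
where, as everywhere below, $1<p<\infty$ and $q=p/(p-1)$. The conformal case goes back to Ahlfors and Beurling \cite{AB}. Gehring \cite{Ge} and Ziemer \cite{Z67} extended the identity to paths and separating hypersurfaces in $\R^n$, and there are versions in metric spaces \cite{EP,LR}.

For surfaces of higher dimension and codimension, Freedman and He \cite{FH} suggested working with homology classes. Lohvansuu \cite{Lo} proved the upper bound in \eqref{eq:plane} for such classes in cubes. Kangasniemi and Prywes \cite{KP} later obtained an upper bound on Lipschitz manifolds, as a corollary of a duality theory for Sobolev differential forms. The purpose of this note is to simplify the proof of Lohvansuu's theorem.

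The setting is that of \cite{Lo}. Put $I=[-1,1]$, let $0<k<n$, and let $h\colon Q\to I^n$ be a homeomorphism defined on a compact set $Q\subset\R^n$. The boundary of $Q$ is the union of
\[
A=h^{-1}(\partial I^k\times I^{n-k})\quad\text{and}\quad B=h^{-1}(I^k\times\partial I^{n-k}).
\]
Suppose that each of $Q$, $A$, $B$ is a locally Lipschitz neighborhood retract. The integral Lipschitz homology groups $H^L_k(Q,A)$ and $H^L_{n-k}(Q,B)$ are then infinite cyclic.

A set belongs to $\Gamma_A$ if it is the image of a Lipschitz $k$-chain in $Q\setminus B$ that has boundary in $A$ and represents a generator of $H_k^L(Q,A)$. Exchanging $A$ with $B$ and $k$ with $n-k$ gives the family $\Gamma_B$. Moduli are taken with respect to $\Ha^k$ and $\Ha^{n-k}$ on these sets, without multiplicity.

\begin{theorem}[Lohvansuu]\label{thm:main}
If $1<p<\infty$ and $q=p/(p-1)$, then
\[
(\modd_p\Gamma_A)^{1/p}(\modd_q\Gamma_B)^{1/q}\leq 1.
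\]
\end{theorem}

We keep two ideas from \cite{Lo}. The families are exhausted by surfaces that stay away from $B$, respectively $A$. And a mollified surface of one family is admissible for the other, because small translates of the surfaces still intersect.

The main change is that the mollification is never removed. The argument in \cite{Lo} takes a weakly admissible minimizer, applies its variational inequality, mollifies a second time, and returns to the surfaces through two limits and Fuglede's lemma. We instead separate the mollified surfaces from a ball in $L^q$ and transfer the mollifier to the separating functional. This directly gives a function that is admissible for every surface in the subfamily. The supporting steps also become more elementary. The area formula replaces the product theorem and the coarea formula for rectifiable sets. Two explicit homotopies replace the subdivision and regluing of chains and the appeal to the theory of intersection numbers.

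Convex duality is a familiar tool for moduli; see \cite{ADS} for families of measures and \cite{ACFP} for networks. No result from those papers or from \cite{Lo} is used below.

\section{Definitions}

\subsection{Lipschitz homology}
The groups $H_*^L$ are defined like the singular groups $H_*$, using only Lipschitz simplices. They are invariant under Lipschitz homotopies of pairs. The image of a chain is the union of the images of its simplices.

For pairs of locally Lipschitz neighborhood retracts, the natural map $H^L_*\to H_*$ is an isomorphism. This standard fact already underlies the definition of $\Gamma_A$ and $\Gamma_B$; see \cite{Mi,RS} for general comparison theorems. (For open subsets of $\R^n$ one subdivides and straightens simplices. The conclusion passes to retracts by functoriality, and to pairs by the five lemma.)

We also use the cross product in singular homology \cite[VII.2]{Do},
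\[
H_k(X,X_0)\times H_l(Y,Y_0)\to H_{k+l}\bigl(X\times Y,\,(X_0\times Y)\cup(X\times Y_0)\bigr).
\]
It is natural with respect to maps of pairs. Write $\R^m_*$ for the pair $(\R^m,\R^m\setminus\{0\})$. By the K\"unneth formula, the product of generators of $H_k(\R^k_*)$ and $H_l(\R^l_*)$ generates $H_{k+l}(\R^{k+l}_*)\simeq\Z$.

\subsection{Modulus}
Let $\Gamma$ be a family of Borel sets in $\R^n$, regarded as $m$-dimensional. A Borel function $\rho\colon\R^n\to[0,\infty]$ is \emph{admissible} for $\Gamma$ if $\int_S\rho\,d\Ha^m\geq1$ for all $S\in\Gamma$. Following Fuglede \cite{Fu}, we let $\modd_p\Gamma$ be the infimum of $\|\rho\|_p^p$ over admissible $\rho$. Convex combinations of admissible functions are admissible. We read $0\cdot\infty$ as $0$. Section \ref{sec:remarks} shows that Theorem \ref{thm:main} depends neither on this convention nor on allowing $\rho$ to be infinite.

We need one property of the modulus, which is due to Ziemer \cite{Z69} in the case of paths. We include the usual proof.

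\begin{lemma}\label{lem:union}
If $\Gamma_1\subset\Gamma_2\subset\cdots$, then $\modd_p\bigcup_j\Gamma_j=\lim_j\modd_p\Gamma_j$.
\end{lemma}

\begin{proof}
The numbers $a_j=(\modd_p\Gamma_j)^{1/p}$ increase to a limit $a$. Only the inequality $\leq$ needs proof, and we may assume $a<\infty$. Choose $\rho_j$ admissible for $\Gamma_j$ with $\|\rho_j\|_p\to a$. For $i\leq j$ the function $(\rho_i+\rho_j)/2$ is admissible for $\Gamma_i$, so its norm is at least $a_i$. Since $L^p$ is uniformly convex, $(\rho_j)$ is a Cauchy sequence. Given $\varepsilon>0$, pass to a subsequence with
\[
\|\rho_1\|_p+\sum_j\|\rho_{j+1}-\rho_j\|_p<a+\varepsilon.
\]
Then $\sup_j\rho_j$ is admissible for the union and has norm less than $a+\varepsilon$.
\end{proof}

\subsection{Rectifiable sets}
We call a Borel set $S$ \emph{$m$-rectifiable} if $S\subset f(\R^m)$ for some Lipschitz map $f\colon\R^m\to\R^n$. The image of a Lipschitz $m$-chain is compact, has finite $\Ha^m$-measure, and is $m$-rectifiable: place its simplices disjointly in $\R^m$ and extend the resulting map.

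There is always a Borel set $E$ that $f$ maps bijectively onto $S$. Indeed, order $\R^m$ by comparing $(|s|,s_1,\dots,s_m)$ lexicographically. Each nonempty fiber of $f$ is closed and so has a least point. The points that are not least in their fibers form a $\sigma$-compact set, being a projection of $\{(s,s'):f(s)=f(s'),\ s'\prec s\}$. Remove them from $f^{-1}(S)$ to get $E$.

The area formula \cite[3.2.5]{Fe} says that for Lipschitz $f\colon\R^m\to\R^n$ with $m\leq n$, Borel $E$ and Borel $w\geq0$,
\begin{equation}\label{eq:area}
\int_E w(f(s))\,Jf(s)\,ds=\int_{\R^n}w(x)\,\#\bigl(E\cap f^{-1}(x)\bigr)\,d\Ha^m(x).
\end{equation}
Here $Jf$ is the $m$-volume of the parallelepiped spanned by the columns of $Df$.

\section{Proof of Theorem \ref{thm:main}}

Let $\Gamma_A^\perp$ consist of the $(n-k)$-rectifiable sets $T\subset Q$ that have positive distance from $A$ and meet every member of $\Gamma_A$. Lemma \ref{lem:meet} below shows that $\Gamma_B\subset\Gamma_A^\perp$, so it is enough to prove the following.

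\begin{theorem}\label{thm:general}
$(\modd_p\Gamma_A)^{1/p}(\modd_q\Gamma_A^\perp)^{1/q}\leq1$.
\end{theorem}

Fix $r>0$ and put
\[
\Gamma_r=\{S\in\Gamma_A:\dist(S,B)\geq2r\},\qquad
\Sigma_r=\{T\in\Gamma_A^\perp:\dist(T,A)\geq2r\}.
\]
Let $\B_r$ be the open ball of radius $r$ about the origin, and let $\phi=|\B_r|^{-1}\chi_{\B_r}$. The next statement is proved in Subsection \ref{sec:top}.

\begin{proposition}\label{prop:diff}
If $S\in\Gamma_r$ and $T\in\Sigma_r$, then every $z\in\B_r$ can be written as $y-x$ with $x\in S$ and $y\in T$.
\end{proposition}

For $S\in\Gamma_r$ define
\[
u_S(y)=\int_S\phi(y-x)\,d\Ha^k(x).
\]
This Borel function is bounded and has bounded support, so it belongs to $L^q$.

\begin{proposition}\label{prop:adm}
For each $S\in\Gamma_r$, the function $u_S$ is admissible for $\Sigma_r$.
\end{proposition}

\begin{proof}
Let $T\in\Sigma_r$. Choose Lipschitz maps $f\colon\R^k\to\R^n$ and $g\colon\R^{n-k}\to\R^n$ that take Borel sets $E$ and $F$ bijectively onto $S$ and $T$. Define $\Phi\colon\R^n\to\R^n$ by $\Phi(s,t)=g(t)-f(s)$. By Proposition \ref{prop:diff}, $\Phi(E\times F)\supset\B_r$. The volume of a parallelepiped is at most the product of the volumes of two complementary faces, so $J\Phi(s,t)\leq Jf(s)Jg(t)$ almost everywhere. Applying \eqref{eq:area} first to $\Phi$ and then to $f$ and $g$, we get
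\begin{align*}
1=\int_{\B_r}\phi\,dz
&\leq\int_F\int_E\phi\bigl(g(t)-f(s)\bigr)\,Jf(s)\,Jg(t)\,ds\,dt\\
&=\int_T\int_S\phi(y-x)\,d\Ha^k(x)\,d\Ha^{n-k}(y)
=\int_Tu_S\,d\Ha^{n-k}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $b=(\modd_q\Sigma_r)^{1/q}$. We claim that
\begin{equation}\label{eq:fixed}
(\modd_p\Gamma_r)^{1/p}\,b\leq1.
\end{equation}
We may assume that $b>0$ and that $\Gamma_r$ is nonempty. By Proposition \ref{prop:adm}, every convex combination of the functions $u_S$ is admissible for $\Sigma_r$. Hence $b<\infty$, and the convex hull of these functions misses the open ball of radius $b$ about $0$ in $L^q$. The Hahn--Banach separation theorem gives $v\in L^p$ with $\|v\|_p=1$ and
\[
\int_{\R^n}v\,u_S\,dy\geq b\qquad\text{for all }S\in\Gamma_r.
\]
Let $\rho=b^{-1}\,\phi*|v|$. Since $\phi$ is even, Fubini's theorem gives
\[
\int_S\rho\,d\Ha^k=b^{-1}\int_{\R^n}|v|\,u_S\,dy\geq1\qquad\text{for all }S\in\Gamma_r.
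\]
Thus $\rho$ is admissible for $\Gamma_r$, and $\|\rho\|_p\leq b^{-1}\|\phi\|_1\|v\|_p=b^{-1}$. This proves \eqref{eq:fixed}.

The members of $\Gamma_A$ are compact and disjoint from $B$. So as $r=1/j\to0$, the families $\Gamma_r$ and $\Sigma_r$ increase to $\Gamma_A$ and $\Gamma_A^\perp$. Lemma \ref{lem:union} and \eqref{eq:fixed} finish the proof.
\end{proof}

\subsection{Topological lemmas}\label{sec:top}
It remains to prove Proposition \ref{prop:diff} and the inclusion $\Gamma_B\subset\Gamma_A^\perp$. Each takes one homotopy.

\begin{proof}[Proof of Proposition \ref{prop:diff}]
Let $d(x)=\dist(x,\partial Q)$ and set
\[
\psi_t(x)=x+t\min\{1,d(x)/r\}\,z,\qquad x\in Q,\quad 0\leq t\leq1.
\]
This Lipschitz homotopy starts at the identity and fixes $\partial Q$ pointwise. It moves an interior point $x$ by less than $d(x)$, and so keeps it in the interior. Therefore $\psi_1$ takes generating cycles of $H_k^L(Q,A)$ in $Q\setminus B$ to cycles of the same kind, and $\psi_1(S)$ contains a member of $\Gamma_A$. As $T\in\Gamma_A^\perp$, there are $x\in S$ and $y\in T$ with $\psi_1(x)=y$. Now $|x-y|<r$ and $\dist(y,A)\geq2r$ give $\dist(x,A)>r$, while $\dist(x,B)\geq2r$. Hence $d(x)>r$ and $y=x+z$.
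\end{proof}

The following intersection property is classical. The proof uses the difference map by which intersection numbers are defined in \cite[VII.4]{Do}.

\begin{lemma}\label{lem:meet}
Every $S\in\Gamma_A$ meets every $T\in\Gamma_B$. Consequently $\Gamma_B\subset\Gamma_A^\perp$.
\end{lemma}

\begin{proof}
The chains with images $S$ and $T$ define singular classes $\alpha\in H_k(S,S\cap A)$ and $\beta\in H_{n-k}(T,T\cap B)$, which inclusion sends to generators of $H_k(Q,A)$ and $H_{n-k}(Q,B)$. We use only these classes and the relations $S\cap B=T\cap A=\emptyset$. After applying $h$ we may therefore assume $Q=I^n$. Write $x=(x',x'')\in\R^k\times\R^{n-k}$, and define
\[
G_t(x,y)=(x'-ty',\ tx''-y''),\qquad (x,y)\in S\times T,\quad 0\leq t\leq1.
\]
If $x\in A$, then $x'\in\partial I^k$, whereas $ty'$ lies in the interior of $I^k$ because $y\notin A$. So $G_t(x,y)\neq0$. The second component gives the same conclusion if $y\in B$. Thus $G_t$ is a homotopy of maps of pairs
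\[
\bigl(S\times T,\ ((S\cap A)\times T)\cup(S\times(T\cap B))\bigr)\to\R^n_*.
\]
The map $G_0$ is the product of $x\mapsto x'$ and $y\mapsto-y''$. These induce isomorphisms $H_k(Q,A)\to H_k(\R^k_*)$ and $H_{n-k}(Q,B)\to H_{n-k}(\R^{n-k}_*)$. Hence $G_0$ sends $\alpha\times\beta$ to a generator of $H_n(\R^n_*)$, and so does $G_1$. It follows that $G_1(x,y)=x-y$ cannot map $S\times T$ into $\R^n\setminus\{0\}$. In other words, $S\cap T\neq\emptyset$.

The members of $\Gamma_B$ are also compact, $(n-k)$-rectifiable and disjoint from $A$, which gives the second assertion.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\section{Remarks and the lower bound}\label{sec:remarks}

We first check the two claims about conventions made in Section 2. Let $\Omega$ be the interior of $Q$.

\emph{Both moduli in Theorem \ref{thm:main} are finite.} Let $h'$ denote the first $k$ components of $h$, and choose a Lipschitz map $u\colon Q\to\R^k$ with $|u-h'|<1/2$. For $|w|<1/2$, the linear homotopy from $h'$ to $u-w$ has no zeros on $A$. So $u-w$ is nonzero on $H_k(Q,A)$ as a map into $\R^k_*$, and it must vanish somewhere on $S\cap\Omega$ for each $S\in\Gamma_A$. Thus $u(S\cap\Omega)$ contains a ball of radius $1/2$, and $\Ha^k(S\cap\Omega)$ is bounded below independently of $S$. A multiple of $\chi_\Omega$ is therefore admissible. The same argument applies to $\Gamma_B$.

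\emph{Admissible functions may be required to be finite everywhere}, as they are in \cite{Lo}. The points $x$ and $y$ found in Proposition \ref{prop:diff} lie in $\Omega$. The proof therefore gives the same inequality when all surfaces are replaced by their intersections with $\Omega$. Suppose $\rho\in L^p$ is admissible for $\{S\cap\Omega:S\in\Gamma_A\}$, and let $|z|<\varepsilon<1$. Like $\psi_1$, the map $\theta_z(x)=x+d(x)z$ takes $\Omega$ into $\Omega$ and $\Gamma_A$ into $\Gamma_A$. It is injective and $(1+\varepsilon)$-Lipschitz, with Jacobian at least $1-\varepsilon$. Hence $(1+\varepsilon)^k\chi_\Omega\cdot(\rho\circ\theta_z)$ is admissible for $\Gamma_A$, with norm at most $(1+\varepsilon)^k(1-\varepsilon)^{-1/p}\|\rho\|_p$. Its average over $z\in\B_\varepsilon$ has the same two properties. This average is finite everywhere, since at $x\in\Omega$ it is a multiple of the mean of $\rho$ over a ball. Let $\varepsilon\to0$, and treat $\Gamma_B$ in the same way.

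Theorem \ref{thm:main} is derived in \cite{Lo} from a version with a larger family $\Gamma_A^*$ of rectifiable sets in place of $\Gamma_B$. Those sets meet every member of $\Gamma_A$. So Theorem \ref{thm:general} covers all of them that are Borel and have positive distance from $A$, and in particular all the compact ones.

Finally, as observed in \cite{Lo}, the constant $1$ is optimal. For $Q=I^n$ and $h$ the identity, H\"older's inequality on the flat slices gives $\modd_p\Gamma_A\geq2^{n-kp}$ and $\modd_q\Gamma_B\geq2^{n-(n-k)q}$, so equality holds. Whether it holds for every cube was asked in \cite{Lo}, and our argument does not address that question. In a twisted solid torus the corresponding lower bound fails, by an example of Freedman and He described in \cite{KP}.

\end{document}
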